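# Efficient calculation of phonon effects on the full counting statistics of spin-squeezed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins coupled uniaxially to bosonic modes describe many trapped-ion and cavity experiments on spin squeezing. Their few-spin correlation functions are known exactly. The full counting statistics of a transverse collective spin, however, involves exponentially many correlation functions and has been suspected to be intractable. Here it is shown to be computable in randomized polynomial time, to any inverse-polynomial total variation error, well past the point of optimal one-axis-twisting squeezing. The number of modes and the geometry are arbitrary, and the bosons are treated nonperturbatively. For $N$ spins with finite contrast, the accumulated coupling per spin may be of order $\sqrt{N/\ln N}$, whereas expansions in the interaction require it to be of order one. For real mode functions it suffices that every spin has lost at most a small multiple of $1/\ln N$ of its contrast. With a nonzero detection error, no condition on the contrast is needed, and a fixed number of modes may be driven strongly. Computing individual probabilities to relative accuracy remains #P-hard in the same regime.

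## I. Introduction

State-dependent forces that couple atoms to shared harmonic modes are among the best tools for entangling large numbers of spins. The entanglement is usually certified through spin squeezing [1,2], which depends on the mean and variance of a collective spin. Experiments record much more. They obtain the entire histogram of the collective spin, its full counting statistics (FCS), which becomes non-Gaussian as the state is twisted further [3,4]. Predicting this histogram is a natural test of a quantum simulator.

Dylewsky, Freericks, Wall, Rey, and Foss-Feig [5] solved the uniaxial spin-boson model for arbitrary couplings, extending solutions of the Ising model [6]. Maghrebi has recently added lossy modes and local spin dissipation [7]. These solutions give correlation functions of a few spins. Reference [5] left the FCS open, because it is a sum of exponentially many such functions, and suggested a link to the hardness of sampling commuting dynamics [8,9].

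Existing methods reach the FCS only in special situations. Uniform couplings can be handled by permutation symmetry. Bravyi, Gosset, Grier, and Schaeffer [10] estimate product operators after Ising evolution when the coupling graph splits into two parts of small treewidth. They leave general graphs open, and phonons generate a complete graph. Cluster expansions in powers of the interaction [11,12] converge when the accumulated coupling per spin, $\Lambda$, is at most of order one (see Ref. [13] for related work on long-range systems). One-axis twisting reaches its optimum only at $\Lambda\propto N^{1/3}$ [1]. Algorithms for noisy commuting circuits rely on anticoncentrated outputs [14] or on noise that builds up with depth [15].

Here, we compute the FCS in polynomial time for $\Lambda$ up to order $\sqrt{N/\ln N}$, with arbitrary inhomogeneous couplings. To our knowledge no such method was available once $\Lambda$ grows as a power of $N$. The idea is to expand in the counting angle $\theta$ at a fixed spin configuration, keeping the interaction to all orders. This expansion converges for $|\sin\theta|\lesssim1/\Lambda$. The same expansion then proves that the generating function is negligible at all other angles.

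Section II defines the model. Section III evaluates the generating function (Result 1). Section IV obtains the FCS with perfect detection (Result 2) and imperfect detection (Result 3), and applies these results to ions. Section V discusses what remains hard.

## II. Model and its Realization with Ions

We consider $N\ge2$ spins, initially polarized along $+x$ and uncorrelated with the bosons, evolving under

$$
\mathcal H(t)=\sum_\alpha\omega_\alpha\hat a_\alpha^\dagger\hat a_\alpha+\sum_j\hat\sigma^z_j\Big(h_j+\sum_\alpha\big[g_j^\alpha(t)\hat a^\dagger_\alpha+\bar g_j^\alpha(t)\hat a_\alpha\big]\Big).\tag{1}
$$

Up to a global phase and the free boson evolution, the evolution operator is [5]

$$
\mathcal U=\prod_\alpha\hat D_\alpha\Big(\sum_jA_j^\alpha\hat\sigma_j^z\Big)\exp\Big(-i\sum_{j\ne k}\mathcal S_{jk}\hat\sigma^z_j\hat\sigma^z_k-it\sum_jh_j\hat\sigma_j^z\Big).\tag{2}
$$

Here $\hat D_\alpha(\gamma)=\exp(\gamma\hat a^\dagger_\alpha-\bar\gamma\hat a_\alpha)$ and $A_j^\alpha=-i\int_0^tds\,g_j^\alpha(s)e^{i\omega_\alpha s}$. The real symmetric matrix $\mathcal S$ has zero diagonal and off-diagonal entries

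$$
\mathcal S_{jk}=\tfrac12\,{\rm Im}\sum_\alpha\int_0^t\!ds\int_0^s\!ds'\,\big[g_j^\alpha(s')\bar g_k^\alpha(s)+(j\leftrightarrow k)\big]e^{i\omega_\alpha(s'-s)}.
$$

We take $A$ and $\mathcal S$ as input and count arithmetic operations. The notation $\tilde O$ hides logarithms.

For ions in a linear Paul trap, or for the axial modes of a Penning trap, $g_j^\alpha(t)=g^\alpha(t)b_j^\alpha$ with real normal-mode vectors $b^\alpha$ [5]. We call this the case of *real mode functions*. Each mode then contributes a multiple of $b^\alpha_jb^\alpha_k$ to $\mathcal S_{jk}$, and $A_j^\alpha=A^\alpha b_j^\alpha$.

All spins are measured along an axis $\mathbf n=\hat{\mathbf z}\cos\vartheta+\mathbf e_1\sin\vartheta$, where $\mathbf e_1$ lies in the $xy$ plane and $0<\vartheta<\pi$. The FCS is the distribution $P(q)$ of $\hat Q=\sum_j\mathbf n\cdot\hat{\boldsymbol\sigma}_j$. Its generating function is

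$$
G(\theta)={\rm Tr}\big(\rho\,e^{i\theta\hat Q}\big),\tag{3}
$$

with $\rho$ the reduced spin state. The operator $e^{i\theta\hat Q}$ is a product of single-spin unitaries whose off-diagonal elements have modulus $\tau=|\sin\theta|\sin\vartheta$.

## III. Solution for the Generating Function

### A. Explicit form for the spin density matrix

Label the $\hat\sigma^z$ basis by $z\in\{\pm1\}^N$. In configuration $z$, mode $\alpha$ is displaced by $(Az)_\alpha=\sum_jA_j^\alpha z_j$. We treat two cases.

*(a) Thermal modes, arbitrary complex couplings.* A thermal state is a Gaussian mixture of coherent states $|\gamma\rangle$ with $\mathbb E|\gamma_\alpha|^2=\bar n_\alpha$. With $\Gamma_{jk}=\sum_\alpha\bar A_j^\alpha A_k^\alpha$,

$$
\langle\gamma|\hat D^\dagger(Az')\hat D(Az)|\gamma\rangle=\exp\Big[-\tfrac12(z-z')^{\rm T}\Gamma(z-z')+iz'^{\rm T}({\rm Im}\,\Gamma)z+2i\,{\rm Im}\,\gamma^\dagger A(z-z')\Big].
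$$

The last term and the fields $h_j$ together rotate spin $j$ about $z$ by $\phi_j=2h_jt-4\,{\rm Im}\sum_\alpha\bar\gamma_\alpha A_j^\alpha$. These angles are Gaussian, with covariance $K_{jk}=8\,{\rm Re}\sum_\alpha\bar n_\alpha\bar A_j^\alpha A_k^\alpha$.

*(b) Real mode functions, arbitrary boson state.* The displacement is now $\exp(-i\sum_{\alpha,j}\hat q_\alpha b_j^\alpha z_j)$, where the quadratures $\hat q_\alpha=i(A^\alpha\hat a_\alpha^\dagger-\bar A^\alpha\hat a_\alpha)$ commute. Tracing out the bosons amounts to averaging over their joint distribution, which we assume can be sampled. The bosons therefore enter only through the angles $\phi_j=2h_jt+2\sum_\alpha b_j^\alpha q_\alpha$, and we set $\Gamma=0$. For thermal modes the angles are Gaussian, with $K_{jk}=4\sum_\alpha(2\bar n_\alpha+1)\bar A_j^\alpha A_k^\alpha$.

In both cases $\rho=\mathbb E_\phi\,\rho_\phi$, where each $\rho_\phi$ is a state with diagonal elements $2^{-N}$. Let $z^T$ denote $z$ with the spins in a set $T$ flipped. Substituting $z'=z^T$ gives

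$$
2^N\langle z|\rho_\phi|z^T\rangle=\exp\Big[-\sum_{j\in T}\big(iz_j\Phi_j+2\Gamma_{jj}\big)-\sum_{j<k\in T}V_{jk}\Big],\tag{4}
$$

$$
\Phi_j=\phi_j+\sum_{k\ne j}\big(4\mathcal S_{jk}+2\,{\rm Im}\,\Gamma_{jk}\big)z_k,\qquad V_{jk}=\big(4\,{\rm Re}\,\Gamma_{jk}-8i\mathcal S_{jk}\big)z_jz_k .
$$

Taking $|T|=1$ or $2$ and averaging over $z$ gives the one- and two-spin correlation functions. Since $\Gamma$ is positive semidefinite, every $T$ satisfies the stability condition

$$
\sum_{j<k\in T}{\rm Re}\,V_{jk}\ge-2\sum_{j\in T}\Gamma_{jj}.\tag{5}
$$

We measure the accumulated coupling by

$$
\kappa_{jk}=8|\mathcal S_{jk}|+4|\Gamma_{jk}|\quad(j\neq k),\qquad\Lambda=1+\max_j\sum_{k\ne j}\kappa_{jk}.\tag{6}
$$

Then $|V_{jk}|\le\kappa_{jk}$, and flipping $z_k$ changes $\Phi_j$ by at most $\kappa_{jk}$. The temperature does not enter $\Lambda$. It is convenient to define $\kappa_{jj}=\Lambda-\sum_{k\neq j}\kappa_{jk}\ge1$, so that every row of $\kappa$ sums to $\Lambda$.

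### B. Mapping to a lattice gas

Let $\hat O=\bigotimes_j\hat O_j$. With $z$ uniformly distributed,

$$
{\rm Tr}(\rho_\phi\hat O)=\mathbb E_zZ(z),\qquad Z(z)=2^N\langle z|\rho_\phi\hat O|z\rangle .\tag{7}
$$

The Cauchy–Schwarz inequality gives $|\langle z|\rho_\phi\hat O|z\rangle|^2\le2^{-N}\langle z|\hat O^\dagger\rho_\phi\hat O|z\rangle$. Hence, for unitary $\hat O$,

$$
\mathbb E_z|Z(z)|^2\le1 .\tag{8}
$$

This is a mixed-state form of the estimator of Van den Nest [16], also used in Ref. [10]. The difficulty lies in evaluating $Z(z)$. If the $\hat O_j$ have nonzero diagonal elements, Eq. (4) gives

$$
Z(z)=\Xi\prod_j\langle z_j|\hat O_j|z_j\rangle,\qquad\Xi=\sum_T\prod_{j\in T}\zeta_je^{-2\Gamma_{jj}}\prod_{j<k\in T}e^{-V_{jk}},\tag{9}
$$

$$
\zeta_j=e^{-iz_j\Phi_j}\,\frac{\langle-z_j|\hat O_j|z_j\rangle}{\langle z_j|\hat O_j|z_j\rangle}.
$$

Thus $\Xi$ is the partition function of a gas of flipped spins, with complex activities $\zeta_j$ and pair potential $V_{jk}$. The interaction of a flipped spin with the background $z$, however strong, is contained in the phase $\Phi_j$. Only the interactions among flipped spins need to be expanded.

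### C. Evaluation of the partition function

Let $a=\max_j|\zeta_j|$, and set $V_{jj}=+\infty$ to forbid double occupancy. The Mayer expansion [17] is the identity of formal power series $\ln\Xi=\sum_{\ell\geq1}c_\ell$, where

$$
c_\ell=\frac1{\ell!}\sum_{j_1,\dots,j_\ell}\ \prod_{u=1}^\ell\zeta_{j_u}e^{-2\Gamma_{j_uj_u}}\sum_{\mathcal G}\prod_{uv\in\mathcal G}\big(e^{-V_{uv}}-1\big).\tag{10}
$$

The last sum runs over connected graphs on $\{1,\dots,\ell\}$, and $V_{uv}$ abbreviates $V_{j_uj_v}$. We use the tree bound of Procacci and Yuhjtman, in the complex form given by Ueltschi [18]. We repeat its short proof because we need the bound term by term.

Order all pairs $uv$ by increasing ${\rm Re}\,V_{uv}$, breaking ties lexicographically. For a tree $\mathcal T$ on $\{1,\dots,\ell\}$, let $E(\mathcal T)$ be the set of pairs that come later than every edge on the path in $\mathcal T$ joining their endpoints. The graphs whose minimal spanning tree is $\mathcal T$ are those obtained by adding a subset of $E(\mathcal T)$ to $\mathcal T$. The sum over $\mathcal G$ therefore equals $\sum_{\mathcal T}\mathcal W_{\mathcal T}$, with

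$$
\mathcal W_{\mathcal T}=\prod_{uv\in\mathcal T}\big(e^{-V_{uv}}-1\big)\prod_{uv\in E(\mathcal T)}e^{-V_{uv}} .
$$

Each tree edge obeys $|e^{-V_{uv}}-1|\le\kappa_{j_uj_v}e^{\max(0,-{\rm Re}V_{uv})}$, including when $j_u=j_v$.

Now split $\mathcal T$ into subtrees by deleting its edges with ${\rm Re}\,V\ge0$. A pair in $E(\mathcal T)$ that joins different subtrees comes later than a deleted edge, so it has ${\rm Re}\,V\ge0$. Within one subtree, every pair with ${\rm Re}\,V\ge0$ belongs to $E(\mathcal T)$. The sum of ${\rm Re}\,V$ over $E(\mathcal T)$ and the undeleted tree edges is thus at least its sum over all pairs within subtrees. Applying Eq. (5) to each subtree, where it holds trivially if two labels coincide, gives

$$
|\mathcal W_{\mathcal T}|\prod_ue^{-2\Gamma_{j_uj_u}}\le\prod_{uv\in\mathcal T}\kappa_{j_uj_v}.\tag{11}
$$

For each tree, the right side sums over labels to $N\Lambda^{\ell-1}$. There are $\ell^{\ell-2}$ trees, and $\ell^\ell/\ell!\le e^{\ell-1}$. Therefore

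$$
|c_\ell|\le Na\,(ea\Lambda)^{\ell-1}/\ell^2 .\tag{12}
$$

For $ea\Lambda\le1$ the series converges absolutely, and $\Xi=\exp\sum_\ell c_\ell$.

Summing Eq. (10) directly takes of order $N^\ell$ steps, so we sample it, in the spirit of recent algorithms for partition functions [19]. Draw $\mathcal T$ and $j_1$ uniformly. Moving outward from vertex 1, give each child of a vertex labeled $j$ the label $k$ with probability $\kappa_{jk}/\Lambda$. The random variable

$$
Y_\ell=\frac{\ell^{\ell-2}N\Lambda^{\ell-1}}{\ell!}\,\frac{\mathcal W_{\mathcal T}\prod_u\zeta_{j_u}e^{-2\Gamma_{j_uj_u}}}{\prod_{uv\in\mathcal T}\kappa_{j_uj_v}}
$$

has mean $c_\ell$. By Eq. (11), it obeys the bound (12) on every draw. Once the $\Phi_j$ and the sampling tables have been computed in $O(N^2)$ steps, each draw costs a polynomial in $\ell$ and $\ln N$.

Suppose now that the $\hat O_j$ are unitary, with off-diagonal elements of modulus at most $1/(6\Lambda)$. Then $a\le1/(\sqrt{35}\Lambda)$ and $ea\Lambda<1/2$. Fix $0<\delta\le1/2$. Truncating the series at $\ell=\lceil\log_2(N/\delta)\rceil$ changes $\ln\Xi$ by at most $\delta$, and the truncated sum of the $Y_\ell$ is bounded by $2N$. By Hoeffding's inequality, $\tilde O(N^2\delta^{-2})$ draws determine $\ln\Xi$ to within $2\delta$, with failure probability below $10^{-4}\delta^2$. This gives $Z(z)$ with error at most $4\delta|Z(z)|$.

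Finally, average these estimates over $\lceil100\delta^{-2}\rceil$ independent pairs $(\phi,z)$. By Eq. (8) and Chebyshev's inequality, the sample mean of the exact $Z$ lies within $\delta$ of ${\rm Tr}(\rho\hat O)$, except with probability $0.01$. By Markov's inequality, the sample mean of $|Z|$ is at most $10$, except with probability $0.1$. The total error is thus at most $41\delta$ with probability above $0.8$. Rescaling $\delta$, and taking medians of the real and imaginary parts over repeated runs, we obtain our first result.

**Result 1.** *In case (a) or (b), let $\hat O$ be a product of single-spin unitaries whose off-diagonal elements have modulus at most $1/(6\Lambda)$. Then ${\rm Tr}(\rho\hat O)$ can be estimated to within $\delta$, with probability $1-\varepsilon_0$, using $\tilde O(N^2\delta^{-4})\ln(2/\varepsilon_0)$ operations and $O(\delta^{-2})\ln(2/\varepsilon_0)$ samples of $\phi$. In particular, this holds for $G(\theta)$ whenever $\tau\le1/(6\Lambda)$.*

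There is no restriction here on the couplings, the time, or the temperature. For comparison, sampling the sets $T$ in Eq. (9) directly has a variance bound $e^{O(N\tau)}$, which is polynomial only for $\tau=O(\ln N/N)$.

## IV. Full Counting Statistics

The outcomes $q=-N,-N+2,\dots,N$ have probabilities

$$
P(q)=\frac1{N+1}\sum_{l=0}^Ne^{-i\theta_lq}G(\theta_l),\qquad\theta_l=\frac{\pi l}{N+1}.
$$

Fix $0<\epsilon\le1/2$, and suppose that each $G(\theta_l)$ is known to within

$$
\delta=\epsilon/\sqrt{N+1}.\tag{13}
$$

By Parseval's identity and the Cauchy–Schwarz inequality, the errors in the $P(q)$ then sum to at most $\epsilon$ in absolute value. Taking real parts, discarding negative values, and normalizing at most doubles this error. The resulting distribution is within total variation distance $\epsilon$ of $P$. In view of Result 1, it remains to show that $|G(\theta)|\le\delta$ for $\tau>1/(6\Lambda)$, so that those values can be replaced by zero.

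### A. Decay of the generating function

We first bound the fluctuations in $\rho_\phi$ of an observable $\hat F=\sum_j\mathbf r_j\cdot\hat{\boldsymbol\sigma}_j$. Assume that $|\mathbf r_j|\le1$ and that the $xy$ component of each $\mathbf r_j$ has length at most $\nu$. Put $D=1+\nu\Lambda$, and take $0\le\lambda\le1/(6D)$.

Let $\hat O_j=1+\lambda\,\mathbf r_j\cdot\hat{\boldsymbol\sigma}_j$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, we have $e^{\lambda\hat F}\le e^{N\lambda^2}\hat O$. For this product operator $a\le6\lambda\nu/5$, so $ea\Lambda<1$ and Eq. (12) applies. Define

$$
x_j=e^{-2\Gamma_{jj}-iz_j\Phi_j}\langle-z_j|\mathbf r_j\cdot\hat{\boldsymbol\sigma}_j|z_j\rangle,\qquad f(z)=\sum_j\big(r_j^zz_j+{\rm Re}\,x_j\big).
$$

Then $|x_j|\le\nu$, and $\mathbb E_zf=\langle\hat F\rangle$ by Eq. (4). The first Mayer coefficient is $c_1=\sum_j\lambda x_j/(1+\lambda r_j^zz_j)$, which differs from $\lambda\sum_jx_j$ by at most $2N\lambda^2\nu$. The remaining coefficients satisfy $\sum_{\ell\ge2}|c_\ell|\le3N\lambda^2\nu^2\Lambda$. Equation (9) therefore gives

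$$
|Z(z)|\le\exp\big[\lambda f(z)+N\lambda^2(2\nu+3\nu^2\Lambda)\big].
$$

Flipping one spin changes $f$ by at most $2+2\nu+\nu(\Lambda-1)\le2D$. The bounded-differences inequality [20] then yields $\mathbb E_ze^{\lambda(f-\mathbb Ef)}\le e^{N\lambda^2D^2/2}$. Combining these estimates with Eq. (7), we find $\langle e^{\lambda(\hat F-\langle\hat F\rangle)}\rangle\le e^{4N\lambda^2D^2}$. The choice $\lambda=y/(8D^2)$, applied to both $\hat F$ and $-\hat F$, gives

$$
{\rm Prob}\big[\pm(F-\langle\hat F\rangle)\ge Ny\big]\le e^{-Ny^2/16D^2}\qquad(0\le y\le1).\tag{14}
$$

Next let $\hat O=e^{i\theta\hat Q}$ and $G_\phi={\rm Tr}(\rho_\phi\hat O)$. Suppose that $\hat F$ and $\hat O^\dagger\hat F\hat O$ both satisfy the assumptions above with the same $\nu$, and that their means differ by $Ny$. Necessarily $y\le2$. Let $\hat\Pi$ project onto the eigenvalues of $\hat F$ that lie on the same side of the midpoint as $\langle\hat F\rangle$. The Cauchy–Schwarz inequality and Eq. (14), applied at $y/2$, give

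$$
|G_\phi|\le\langle1-\hat\Pi\rangle^{1/2}+\langle\hat O^\dagger\hat\Pi\hat O\rangle^{1/2}\le2e^{-Ny^2/128D^2}.\tag{15}
$$

To choose $\hat F$, let $\mathbf s_j$ be the Bloch vectors in $\rho_\phi$, which lie in the $xy$ plane. With $\mathbf e_2=\hat{\mathbf z}\times\mathbf e_1$, define the contrast

$$
\mathcal C_\phi=\frac1N\sum_j|\mathbf e_2\cdot\mathbf s_j| .
$$

The operator $\hat O$ applies to each $\mathbf s_j$ a rotation $\mathcal R$ by $-2\theta$ about $\mathbf n$. Assume $\tau>1/(6\Lambda)$, and distinguish two cases.

If $|\sin\theta|\le\mathcal C_\phi/2$, take $\mathbf r_j=\pm\hat{\mathbf z}$, with the sign of

$$
(\mathcal R\mathbf s_j)_z=2\sin\vartheta\sin\theta\,\big[-\cos\theta\;\mathbf e_2\cdot\mathbf s_j+\sin\theta\cos\vartheta\;\mathbf e_1\cdot\mathbf s_j\big].
$$

Since $|\cos\theta|\ge\sqrt3/2$, this gives $y\ge(\sqrt3-1)\tau\,\mathcal C_\phi$. The rotation moves $\hat{\mathbf z}$ by a distance $2\tau$, so we may take $\nu=2\tau$. Then $D<8\tau\Lambda$.

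If $|\sin\theta|>\mathcal C_\phi/2$, take $\mathbf r_j$ to be a unit vector along $\mathcal R\mathbf s_j-\mathbf s_j$. This displacement has length $2|\sin\theta||\mathbf n\times\mathbf s_j|\ge2|\sin\theta||\mathbf e_2\cdot\mathbf s_j|$. Hence $y\ge\mathcal C_\phi^2$, while $\nu=1$ gives $D\le2\Lambda$.

In both cases $y/D\ge\mathcal C_\phi^2/(11\Lambda)$, and Eq. (15) becomes

$$
|G_\phi(\theta)|\le2\exp\Big(-\frac{N\mathcal C_\phi^4}{2^{14}\Lambda^2}\Big)\qquad\text{for }\tau>\frac1{6\Lambda}.\tag{16}
$$

### B. Effects of finite temperature

The contrast of the actual state is

$$
\mathcal C=\frac1N\sum_j|\langle\mathbf e_2\cdot\hat{\boldsymbol\sigma}_j\rangle|,
$$

which is known in closed form [5]. For the axes in the $yz$ plane used to detect squeezing, $\mathcal C=N^{-1}\sum_j|\langle\hat\sigma_j^x\rangle|$.

By convexity, $\mathbb E_\phi\mathcal C_\phi\ge\mathcal C$. Changing $\phi_j$ only rotates $\mathbf s_j$, so $\mathcal C_\phi$ is a Lipschitz function of $\phi$ with Euclidean constant $N^{-1/2}$. For thermal modes, Gaussian concentration [20] shows that $\mathcal C_\phi<\mathcal C/2$ has probability at most $e^{-N\mathcal C^2/8\|K\|}$, where $\|K\|$ is the largest eigenvalue of $K$. Averaging Eq. (16), we find for $\tau>1/(6\Lambda)$

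$$
|G(\theta)|\le2\exp\Big(-\frac{N\mathcal C^4}{2^{18}\Lambda^2}\Big)+\exp\Big(-\frac{N\mathcal C^2}{8\|K\|}\Big).
$$

Under condition (17) below, the right side is at most $3(\epsilon/N)^2$, which is less than the tolerance (13). Applying Result 1 to the remaining $\theta_l$ proves our main result.

**Result 2.** *Let the modes be thermal, with arbitrary couplings. If*

$$
\Lambda^2+\|K\|\le c\,\frac{\mathcal C^4N}{\ln(N/\epsilon)},\qquad c=2^{-19},\tag{17}
$$

*then $\tilde O(N^5\epsilon^{-4})$ operations produce, with probability at least $0.99$, a distribution within total variation distance $\epsilon$ of the FCS.*

The output lists all $N+1$ probabilities, so it resolves single spins and can also be sampled.

### C. Effects of imperfect detection

Suppose that each spin is misread independently with probability $0<p\le1/2$. Each factor $e^{i\theta\mathbf n\cdot\hat{\boldsymbol\sigma}}$ in Eq. (3) is then replaced by

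$$
\cos\theta+i(1-2p)\sin\theta\;\mathbf n\cdot\hat{\boldsymbol\sigma}=R\,e^{i\theta'\mathbf n\cdot\hat{\boldsymbol\sigma}},\qquad R^2=1-4p(1-p)\sin^2\theta .
$$

Since $R\ge1-2p$, we can choose $\theta'$ with $|\sin\theta'|\le|\sin\theta|$. The observed generating function is $R^NG(\theta')$. Its modulus is at most $e^{-pN\sin^2\theta}$ in any state, which replaces Eq. (16).

This also lets us remove a few strong modes from $\Lambda$. For $j\ne k$, write

$$
\mathcal S_{jk}=\mathcal S'_{jk}+\sum_{i=1}^r\pm\, w^i_jw^i_k,\qquad B=\max\Big(1,\max_i\sum_j|w_j^i|\Big),\tag{18}
$$

with real vectors $w^i$ and $0\le r\le N$. Let $\rho'$ and $\Lambda'$ be defined using $\mathcal S'$. Then $\rho=\hat U\rho'\hat U^\dagger$, where $\hat U$ is a product of $r$ factors $e^{\mp i(w^i\cdot z)^2}$.

The function $e^{\mp ix^2}$ on $[-B,B]$ has a continuous periodic extension with slope at most $2B$. By Parseval's identity, its Fourier coefficients satisfy $\sum_mm^2|f_m|^2\le4B^4/\pi^2$. The Cauchy–Schwarz inequality then gives

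$$
\sum_m|f_m|\le3B^2,\qquad\sum_{|m|>M}|f_m|\le B^2/\sqrt M .
$$

Truncating each factor at $M=\lceil(rB^2/\delta)^2\rceil$ changes $\hat U$ by at most $2\delta$ in norm. Each Fourier term $e^{i\pi m\,w^i\cdot z/B}$ is a product of single-spin rotations about $z$.

Up to an error $O(\delta)$, $G(\theta')$ is therefore a combination of $(2M+1)^{2r}$ terms ${\rm Tr}(\rho'\hat O)$, with total absolute weight at most $(3B^2)^{2r}$. Each $\hat O$ is a product of single-spin unitaries. Multiplication by $z$ rotations does not change the modulus of their off-diagonal elements. For $|\sin\theta|\le1/(6\Lambda')$, Result 1 thus evaluates every term to the required accuracy $\delta(3B^2)^{-2r}$. At all other angles the observed generating function is at most $e^{-pN/36\Lambda'^2}$. Rescaling $\delta$ and comparing with Eq. (13) gives the following.

**Result 3.** *In case (a) or (b), for any measurement axis and at any temperature, suppose that Eq. (18) holds with*

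$$
\Lambda'^2\le\frac{pN}{36\ln(N/\epsilon)}.\tag{19}
$$

*Then the FCS observed with detection error $p$ can be computed to total variation distance $\epsilon$, with probability at least $0.99$, in $(NB/\epsilon)^{O(r+1)}$ operations and samples of $\phi$.*

### D. Connection to trapped ions

For thermal modes with real mode functions, Eq. (17) follows from single-spin data alone. Shifting $\mathcal S_{jk}=\mathcal S_{kj}$ by $\pi/4$ multiplies the evolution by $-iz_jz_k$, which can be absorbed into the mean of $\phi$. We may therefore assume $|4\mathcal S_{jk}|\le\pi/2$. On this interval $\cos x\le e^{-x^2/2}$, so Eq. (4) gives

$$
|\langle\hat\sigma_j^x\rangle|\le e^{-K_{jj}/2}\prod_{k\ne j}\cos4\mathcal S_{jk}\le\exp\Big(-\tfrac12K_{jj}-8\sum_k\mathcal S_{jk}^2\Big).
$$

If $|\langle\hat\sigma^x_j\rangle|\ge e^{-\eta}$ for every $j$, it follows that $\Lambda\le1+\sqrt{8N\eta}$ and $\|K\|\le{\rm Tr}\,K\le2N\eta$. Thus $\Lambda^2+\|K\|\le2+18N\eta$, and $\mathcal C\ge1/2$ for $\eta\le\ln2$. Consequently, *the FCS along every axis in the $yz$ plane is computable in polynomial time whenever*

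$$
\eta+\frac1N\le\frac{c}{288\ln(N/\epsilon)},\tag{20}
$$

*whatever the mode structure, drive, and temperature.* At the optimum of one-axis twisting $\eta\propto N^{-1/3}$ [1], so for large $N$ the optimum lies deep inside this range.

As an illustration, take $\mathcal S_{jk}=Jt/r_{jk}^{\,s}$ on a $d$-dimensional hypercubic lattice, with closed phonon trajectories. Then $\Lambda-1$ scales as $|J|t\,N^{1-s/d}$ for $s<d$, and as $|J|t$ for $s>d$.

- For $s<d/2$, Result 2 reaches times longer than those of expansions in the interaction by a factor of order $\sqrt{N/\ln N}$.
- For $s>d/2$, $\Lambda^2/N$ is polynomially small when $|J|t$ is at most polylogarithmic. Result 2 then follows the collapse of the contrast from one down to a negative power of $N$.
- For $s>d$ and fixed $p$, Result 3 continues to $|J|t\sim\sqrt{N/\ln N}$.

Finally, when the drive is tuned near the center-of-mass mode, as in Ref. [3], one can take $r=1$ in Eq. (18). Only the other modes then have to satisfy Eq. (19). The center-of-mass twisting may continue through the oversqueezed regime to the formation of cat states.

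## V. Discussions and Future Directions

The link to computational hardness suggested in Ref. [5] does hold for relative errors. It is #P-hard to approximate

$$
\Big|\sum_{z\in\{\pm1\}^n}\exp\Big(i\sum_{j<k}\theta_{jk}z_jz_k+i\sum_j\theta_jz_j\Big)\Big|^2
$$

to a small constant relative error when the angles are multiples of $\pi/8$ [9,21]. Any such couplings arise from Eq. (1), using $n$ modes of frequency $\omega$, constant real $g_j^\alpha$, and $t=2\pi/\omega$. Indeed, then $A=0$ and $\mathcal S_{jk}=-(2\pi/\omega^2)\sum_\alpha g_j^\alpha g_k^\alpha$, and the off-diagonal entries of a Gram matrix are arbitrary.

Add uncoupled spins until $N=n^3$. Then $\Lambda=O(N^{1/3})$, $K=0$, and $\mathcal C\ge1-n/N$ for the axis $\mathbf n=\hat{\mathbf y}$, so Eq. (17) holds for large $n$. With suitable fields $h_j$, the probability $P(N)$ equals $2^{-N-n}$ times the quantity above. Total variation error in Result 2 therefore cannot be replaced by relative error unless #P-hard problems have efficient randomized algorithms.

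The same construction explains why Result 2 excludes the direction of the mean spin, where $\mathcal C$ vanishes. Along $x$, the added spins only shift $\hat Q$. An algorithm for that axis with perfect detection and $\Lambda=O(N^{1/3})$ would thus give the FCS for completely arbitrary Ising couplings. That unrestricted problem remains open, as does the general problem of Ref. [10].

Our results are asymptotic. We have not optimized the constants, which are far too conservative to give guarantees at present ion numbers, and we have not tested the algorithm numerically. Sharper constants would be valuable for benchmarking experiments. It would also be interesting to include the spin-flip processes of Refs. [6,7], and to find out whether the row sum $\Lambda$ can be replaced by a spectral norm, which is much smaller for couplings of random sign.

## References

[1] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

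[2] D. J. Wineland *et al.*, Phys. Rev. A **46**, R6797 (1992).

[3] J. G. Bohnet *et al.*, Science **352**, 1297 (2016).

[4] L. K. Joshi, F. Ares, M. K. Joshi, C. F. Roos, and P. Calabrese, Phys. Rev. Lett. **135**, 160601 (2025).

[5] D. Dylewsky, J. K. Freericks, M. L. Wall, A. M. Rey, and M. Foss-Feig, Phys. Rev. A **93**, 013415 (2016); arXiv:1510.05003.

[6] M. Foss-Feig, K. R. A. Hazzard, J. J. Bollinger, and A. M. Rey, Phys. Rev. A **87**, 042101 (2013).

[7] M. Maghrebi, *Exact solutions of non-Markovian dissipative Ising models*, arXiv:2610.12546.

[8] M. J. Bremner, R. Jozsa, and D. J. Shepherd, Proc. R. Soc. A **467**, 459 (2011).

[9] M. J. Bremner, A. Montanaro, and D. J. Shepherd, Phys. Rev. Lett. **117**, 080501 (2016).

[10] S. Bravyi, D. Gosset, D. Grier, and L. Schaeffer, *Classical algorithms for Forrelation*, arXiv:2102.06963.

[11] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

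[12] R. L. Mann and R. M. Minko, *Algorithmic cluster expansions for quantum problems*, arXiv:2306.08974.

[13] J. Sánchez-Segovia, J. T. Schneider, and Á. M. Alhambra, arXiv:2504.20901; *Classical algorithm for Hamiltonian dynamics with long-range interactions*, arXiv:2612.26973.

[14] M. J. Bremner, A. Montanaro, and D. J. Shepherd, Quantum **1**, 8 (2017).

[15] J. Rajakumar, J. D. Watson, and Y.-K. Liu, arXiv:2403.14607.

[16] M. Van den Nest, Quantum Inf. Comput. **11**, 784 (2011).

[17] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 4.

[18] A. Procacci and S. A. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017); D. Ueltschi, *An improved tree-graph bound*, arXiv:1705.05353.

[19] J. Sánchez-Segovia and Á. M. Alhambra, *Efficient quantum Monte Carlo through cluster expansions*, arXiv:2610.03893; *Fast algorithms for approximating quantum partition functions*, arXiv:2612.49441.

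[20] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford, 2013), Chaps. 5 and 6. We use two statements. If changing the $k$th independent variable changes $f$ by at most $d_k$, then $\ln\mathbb Ee^{\lambda(f-\mathbb Ef)}\le\lambda^2\sum_kd_k^2/8$. An $L$-Lipschitz function of a standard Gaussian vector falls below its mean by $y$ with probability at most $e^{-y^2/2L^2}$.

[21] K. Fujii and T. Morimae, New J. Phys. **19**, 033003 (2017); L. A. Goldberg and H. Guo, Comput. Complex. **26**, 765 (2017).
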